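\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial_b}
\newcommand{\ol}{\overline}
\newcommand{\pr}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Heat kernel asymptotics on degenerate CR manifolds]{Heat kernel asymptotics on CR manifolds with degenerate Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}

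\begin{abstract}
Let $X$ be a compact orientable CR manifold of dimension $2n+1$. With no assumption on the Levi form, we prove that the rescaled heat kernel of the Kohn Laplacian has a complete small-time expansion in the sense of distributions. We obtain pointwise expansions, without closed range, at points of finite type under a condition that covers non-degenerate Levi forms and pseudoconvex Levi forms with comparable eigenvalues. In dimension three, pointwise expansions exist exactly when $X$ has finite type and the Levi form does not change sign. In the real analytic case we also expand the heat trace, which gives a Weyl law and an analytic torsion. The pointwise expansion contains a logarithmic term, which is missing from the earlier statement in the non-degenerate case. Finally, we show that expansions in powers and logarithms can fail on pseudoconvex manifolds of finite type in dimension five.
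\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,T^{1,0}X)$ be a compact orientable CR manifold of dimension $2n+1$, $n\ge1$, and let $\Box_b^{(q)}$ be the Kohn Laplacian on $(0,q)$-forms. Under Kohn's condition $Y(q)$, Beals, Greiner and Stanton \cite{BGS} found the small-time expansion of the heat kernel on the diagonal. Hsiao, Huang and Shao \cite{HHS} treated the remaining degrees when the Levi form is non-degenerate. They represent the heat operator as a complex Fourier integral operator. When $\Box_b^{(q)}$ has closed range, they subtract the Szeg\H{o} projection, expand the resulting smooth kernel, and define an analytic torsion. They record the case of a general CR manifold as an open problem.

Less is known when the Levi form degenerates and $Y(q)$ fails. For boundaries of pseudoconvex domains of finite type in $\C^2$, Nagel and Stein \cite{NS} estimated the size of the heat kernel, and Street \cite{St} derived Gaussian bounds from the wave equation. Hsiao and Savale \cite{HS} expanded the Szeg\H{o} kernel at points of finite type in dimension three, assuming closed range. Leading terms of semi-classical limits are obtained in \cite{HZ,HY}. For scalar sub-Laplacians, which are hypoelliptic, Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT1,CHT2} proved complete expansions at singular points and, in the real analytic case, for the trace. We know of no earlier complete heat expansion for $\Box_b^{(q)}$ at a degenerate point where $Y(q)$ fails.

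Our approach rests on three observations.

(1) The operator $\db+\db^*$ generates a symmetric hyperbolic system. Its rescalings therefore depend smoothly on the scale, whatever the Levi form is.

(2) The operator $\Box_be^{-t\Box_b}$ is smoothing as soon as, on each half of the characteristic set, there is a subelliptic estimate either in degree $q$ or in both degrees $q\pm1$. Closed range plays no role.

(3) A family of kernels that is weakly smooth in a parameter and bounded in $C^\infty$ is smooth in all variables.

The use of the wave equation with scaled estimates follows \cite{St}. The scaling is that of Nagel, Stein and Wainger \cite{NSW}, and the microlocalization is Kohn's \cite{Ko}.

\subsection{Main results}

Let $HX=\re(T^{1,0}X\oplus T^{0,1}X)$, and let $\cL$ be the Levi form. The \emph{type} $r(p)\in\{2,3,\dots,\infty\}$ of $p\in X$ is the least length of a bracket of sections of $HX$ that is transversal to $HX$ at $p$. So $r(p)=2$ means $\cL_p\neq0$.

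In Subsection \ref{s:scale} we attach to $p$ coordinates $(x,s)\in\R^{2n}\times\R$. For an integer $2\le r\le r(p)$, let $U_\rho$ be the pull-back by $(x,s)\mapsto(\rho x,\rho^rs)$, normalized to be unitary. As $\rho\to0$, the operator $\rho^2U_\rho\Box_bU_\rho^{-1}$ tends to the Kohn Laplacian $\Box_0$ of a polynomial model on $\R^{2n+1}$. Our first theorem has no hypothesis on $X$.

\begin{theorem}\label{t:weak}
Let $p\in X$ and $2\le r\le r(p)$, $r<\infty$. There are continuous operators $H_j\colon C_c^\infty\to C^\infty$ on forms on $\R^{2n+1}$, with $H_0=e^{-\Box_0}$, such that for every $f\in C_c^\infty$,
\[
U_{\sqrt t}\,e^{-t\Box_b}\,U_{\sqrt t}^{-1}f\sim\sum_{j\ge0}t^{j/2}H_jf\quad\text{in }C^\infty(\R^{2n+1}),\quad t\to0^+.
\]
For $r=2$, the expansion holds locally uniformly in $p$ with all derivatives.
\end{theorem}

For pointwise statements we use the operators
\[
G^{(q)}(t)=\Box_b^{(q)}e^{-t\Box_b^{(q)}},\qquad K^{(q)}_\mu(t)=e^{-t\Box_b^{(q)}}(I-\Pi_\mu),\qquad \Pi_\mu=1_{[0,\mu]}(\Box_b).
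\]
Here $\Pi_0$ is the Szeg\H{o} projection, so $K_0^{(q)}$ is the operator of \cite{HHS}, and $G^{(q)}=-\pr_tK_0^{(q)}$. Write $\cL$ as a matrix in an orthonormal frame, and let $\sigma_q(\cL)$ be the sum of its $q$ smallest eigenvalues.

\begin{definition}
Condition $Z_\pm(q)$ holds at $p$ if, near $p$, there is a smooth Hermitian matrix $\Upsilon$ with $0<\Upsilon<I$ and $\sigma_q(\pm\cL)\ge\pm\tr(\Upsilon\cL)$. It holds by convention for $q=-1$ and $q=n+1$. Condition $W(q)$ holds at $p$ if, for each sign, either $Z_\pm(q)$ holds, or both $Z_\pm(q-1)$ and $Z_\pm(q+1)$ hold.
\end{definition}

The conditions $Z_\pm(q)$ are the comparable weak $Z(q)$ conditions of \cite{Co}, which originate in \cite{HR}. By Lemma \ref{l:W}, $W(q)$ holds at $p$ in each of the following cases:
\begin{itemize}
\item $Y(q)$ holds at $p$;
\item $\cL_p$ is non-degenerate, of any signature;
\item near $p$, $\cL$ is semi-definite of one sign and has comparable eigenvalues, as in \cite{Koe}. This includes every pseudoconvex three-manifold.
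\end{itemize}
Our main theorem is the following.

\begin{theorem}\label{t:point}
Let $r=r(p)<\infty$. Assume one of the following.
\begin{enumerate}
\item[(A)] $W(q)$ holds at $p$.
\item[(B)] The estimate $\|u\|_{1/r}\le C(\|\db u\|+\|\db^*u\|+\|u\|)$ holds for smooth forms supported near $p$, either in degree $q$ or in both degrees $q\pm1$.
\end{enumerate}
Let $\mu>0$. Then $G^{(q)}(t)$ and $K^{(q)}_\mu(t)$ have smooth kernels near $(p,p)$, and as $t\to0^+$,
\begin{align}
G^{(q)}(t)(p,p)&\sim\sum_{j\ge0}g_j(p)\,t^{\,j-n-1-r/2},\label{e:G}\\
K^{(q)}_\mu(t)(p,p)&\sim\sum_{j\ge0}b_j(p)\,t^{\,j-n-r/2}+\ell(p)\log t+\sum_{j\ge0}c_{j,\mu}(p)\,t^j.\label{e:K}
\end{align}
The matrices $g_0$ and $b_0$ are positive definite, and $\ell=0$ if $r$ is odd. The expansions may be differentiated in $t$. Under {\rm(A)} they hold locally uniformly, with all derivatives in $p$, along any submanifold on which the type is constant. If $\Box_b^{(q)}$ has closed range, one may take $\mu=0$.
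\end{theorem}

Without closed range the cut-off $\mu>0$ is unavoidable: if $K_0^{(q)}(t)$ has a smooth kernel on $X\times X$, it is compact, and so the range is closed. Such cut-offs were used for Szeg\H{o} kernels in \cite{HM}. Theorem \ref{t:point} has two converses.

\begin{corollary}\label{c:class}
The kernel of $G^{(q)}(t)$ is smooth near $(p,p)$ with $G^{(q)}(t)(p,p)=O(t^{-n-2})$ if and only if $\cL_p$ is non-degenerate or $Y(q)$ holds at $p$. In that case \eqref{e:G} and \eqref{e:K} hold with $r=2$, uniformly near $p$.
\end{corollary}

\begin{theorem}\label{t:three}
Let $\dim X=3$, $q\in\{0,1\}$, and let $\Omega\subset X$ be open. The following are equivalent.
\begin{enumerate}
\item[(a)] Every point of $\Omega$ has finite type and has a neighborhood in which $\cL$ does not change sign.
\item[(b)] $G^{(q)}(t)$ is smooth on $\Omega\times\Omega$ for all $t>0$, and it has an expansion \eqref{e:G} at every $p\in\Omega$.
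\item[(c)] $G^{(q)}(t)$ is smooth on $\Omega\times\Omega$ for all $t>0$, and for every $p\in\Omega$ there is $N$ with $G^{(q)}(t)(p,p)=O(t^{-N})$.
\end{enumerate}
\end{theorem}

A related spectral characterization of finite type, for the $\ol\pr$-Neumann Laplacian in $\C^2$, is due to Fu \cite{Fu}.

Where the type jumps, \eqref{e:K} is not uniform and cannot simply be integrated. Nevertheless we have the following.

\begin{theorem}\label{t:trace}
Assume that every point of $X$ has finite type and satisfies $W(q)$. Assume also that $\cL$ vanishes nowhere, or that $X$ and $HX$ are real analytic. The metric need only be smooth. Then there are integers $\nu\ge1$ and $j_0$ such that, for $\mu>0$,
\begin{equation}\label{e:tr}
\Tr K^{(q)}_\mu(t)\sim\sum_{j\ge j_0}\sum_{l=0}^{2n+2}c_{jl}\,t^{j/\nu}(\log t)^l,\qquad t\to0^+.
\end{equation}
The number of eigenvalues of $\Box_b^{(q)}$ in $(\mu,\lambda]$ is asymptotic to $c\lambda^\gamma(\log\lambda)^l$, with $c>0$, rational $\gamma\ge n+1$ and an integer $l\ge0$. The function $\Tr[(\Box^{(q)}_b)^{-z}(I-\Pi_\mu)]$ extends meromorphically to $\C$.
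\end{theorem}

This gives an analytic torsion in the degenerate case (Definition \ref{d:tors}).

One would like the pointwise expansion to hold on every pseudoconvex manifold of finite type, at least if arbitrary powers of $t$ and non-negative powers of $\log t$ are allowed. Part (ii) of our last theorem disproves this.

\begin{theorem}\label{t:ex}
Let $q=0$ and $\mu>0$.
\begin{enumerate}
\item[(i)] For every $n\ge1$, the standard CR sphere $S^{2n+1}$ has a metric for which $\ell\not\equiv0$.
\item[(ii)] There is a compact pseudoconvex hypersurface in $\C^3$ of finite D'Angelo type, real analytic near a point $p$, for which $K_\mu^{(0)}(t)$ is smooth near $(p,p)$ and
\[
t^{6}K_\mu^{(0)}(t)(p,p)\to0,\qquad t^{6-\delta}K_\mu^{(0)}(t)(p,p)\to\infty\quad\text{for all }\delta>0.
\]
\item[(iii)] There is a smooth compact pseudoconvex three-manifold of type at most $4$ with $\Tr K_\mu^{(0)}(t)\asymp t^{-5/2}|\log t|^{-1/2}$.
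\end{enumerate}
\end{theorem}

The hypersurface in (ii) is locally Herbort's example for the Bergman kernel \cite{He}. It satisfies a subelliptic estimate in degree one, so the exponent in (B) cannot be replaced by an arbitrary positive one. Part (iii) shows that analyticity cannot be dropped from Theorem \ref{t:trace}; it is modelled on the flat examples of \cite{CHT2}.

\begin{remark}
Theorem 1.5 of \cite{HHS} states \eqref{e:K}, for $r=2$ and $\mu=0$, with powers of $t$ only. By Theorem \ref{t:ex}(i), the term $\ell\log t$ has to be added there. It comes from the term of order $-1$ in the amplitude. We identify $\ell$ with the logarithmic singularity of the Szeg\H{o} kernel (Proposition \ref{p:log}), an invariant studied in \cite{Po}.
\end{remark}

Theorem \ref{t:weak} does not describe the singularities of the kernel, as the Fourier integral representation of \cite{HHS} does in the non-degenerate case. In dimension at least five we do not characterize all points with an expansion. We also do not exclude expansions with negative powers of $\log t$, which occur for Bergman kernels \cite{Ka}.

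Section \ref{s:pre} sets up the scaling. Theorems \ref{t:weak}, \ref{t:point} and \ref{t:trace} are proved in Sections \ref{s:weak}, \ref{s:point} and \ref{s:trace}. The converses are in Section \ref{s:nec} and the examples in Section \ref{s:ex}.

\section{Preliminaries}\label{s:pre}

\subsection{Standard notations}
We write $\|\cdot\|$ and $\|\cdot\|_k$ for the $L^2$ and Sobolev norms, $B_R$ for the ball of radius $R$ in $\R^{2n+1}$, and $A\asymp B$ if $C^{-1}B\le A\le CB$. The variables dual to $(x,s)$ are $(\xi,\sigma)$. We put $\cT=-i\pr_s$ and $\cT_\pm=\max(\pm\cT,0)$.

\subsection{Kohn Laplacian and wave equation}
Fix a Hermitian metric on $\C TX$ as in \cite{HHS}. Put $D=\db+\db^*$ and $\Box=\Box_b$. The equation $\pr_\tau u=iDu$ is a symmetric hyperbolic system. We use the standard facts about such systems \cite[Chapter IV]{Ta}. Solutions are unique, depend smoothly on parameters, and propagate at a speed bounded by the principal symbol. Moreover,
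\begin{equation}\label{e:energy}
\|e^{i\tau D}u\|_k\le C_ke^{C_k|\tau|}\|u\|_k.
\end{equation}
By \cite{Ch}, the smooth forms are a core for every power of $D$, so $D^2$ is the Gaffney extension of $\Box$. The same is true of compactly supported forms on the polynomial models below. There the speed in $x$ is bounded, so waves remain compactly supported.

For $c>0$, let $\cP_c$ be the Fr\'echet space of even functions $h(\lambda)=\int\hat h(\tau)e^{i\tau\lambda}d\tau$ with $\hat h$ smooth and supported in $[-c,c]$. Every even Schwartz function $h$ can be written as
\begin{equation}\label{e:dyad}
h(\lambda)=\sum_{k\ge0}h_k(2^k\lambda),\qquad \{2^{kN}h_k\}_k\text{ bounded in $\cP_c$ for every $N$}.
\end{equation}
Indeed, take an even $\psi\in C_c^\infty(-c,c)$ equal to $1$ near $0$. Put $\psi_0=\psi$ and $\psi_k(\tau)=\psi(\tau)-\psi(2\tau)$ for $k\ge1$, and let $\hat h_k(\tau)=2^k\hat h(2^k\tau)\psi_k(\tau)$.

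\subsection{Coordinates and scaling}\label{s:scale}
Take a local frame $X_1,\dots,X_{2n}$ of $HX$ and a transversal real vector field $T$. Put
\[
\Phi_p(x,s)=\exp\Big(\sum x_jX_j\Big)\big(\exp(sT)p\big).
\]
In these coordinates $HX$ is spanned by fields $Y_j=\pr_{x_j}+b_j(p;x,s)\pr_s$. The curves $\tau\mapsto(\tau x,s)$ are tangent to $HX$, so $\sum x_jb_j=0$. For $m\ge2$, Taylor's formula gives
\[
b_j=\sum_{1\le|\alpha|<m}b_{j\alpha}(p)x^\alpha+\sum_{|\alpha|=m}x^\alpha b'_{j\alpha}(p;x)+s\,b''_j(p;x,s).
\]
Let $Z_1,\dots,Z_n$ be an orthonormal frame of $T^{1,0}X$. Trivialize forms by the dual frame $\ol\omega^j$, and put $e_j=\ol\omega^j\wedge$. Write $\Phi_p^*dv_X=J_p\,dx\,ds$.

For a triple $a=(p,\rho,\Lambda)$ with $\rho\Lambda\ne0$, define
\[
\delta_a(x,s)=(\rho x,\Lambda s),\qquad U_au=|\rho^{2n}\Lambda|^{1/2}\big(J_p^{1/2}\,u\circ\Phi_p\big)\circ\delta_a .
\]
For $\rho$ and $\Lambda$ small, $U_a$ is unitary from $L^2(\Phi_p\delta_aB_R)$ onto $L^2(B_R)$. Put
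\[
P_a=\rho\,U_a\db U_a^{-1}=\sum_je_j\ol Z^a_j+\rho A_a,\qquad D_a=P_a+P_a^*,\qquad\Box_a=D_a^2.
\]
The fields $Z_j^a=\rho\,\delta_a^*Z_j$ and $\ol Z_j^a$ are obtained from the $Y_j^a=\rho\,\delta_a^*Y_j$ by an invertible matrix. Both this matrix and $A_a$ are smooth functions of $(p,\rho x,\Lambda s)$. Also
\begin{equation}\label{e:Y}
Y_j^a=\pr_{x_j}+\Big(\sum_{|\alpha|<m}\beta_{j\alpha}x^\alpha+\rho\gamma\sum_{|\alpha|=m}x^\alpha b'_{j\alpha}(p;\rho x)+\rho s\,b_j''(p;\rho x,\Lambda s)\Big)\pr_s,
\end{equation}
where $\beta_{j\alpha}=\rho^{|\alpha|+1}b_{j\alpha}(p)/\Lambda$ and $\gamma=\rho^m/\Lambda$. Hence $D_a$ is a smooth function of $(p,\rho,\Lambda,\beta,\gamma)$, including where $\rho\Lambda=0$.

A \emph{smooth family} is a smooth map from a parameter manifold to triples, with $\rho\Lambda\ne0$ on a dense set, such that $\beta$ and $\gamma$ extend smoothly.

\begin{lemma}\label{l:type}
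Let $\beta=\sum\beta_j(x)dx_j\ne0$ have polynomial coefficients of degree $<m$, with $\sum x_j\beta_j=0$. Then the brackets of length at most $m$ of the fields $\pr_{x_j}+\beta_j\pr_s$ span $\R^{2n+1}$ at every point. Moreover, $r(p)=1+\min\{|\alpha|:b_{j\alpha}(p)\ne0\text{ for some }j\}$.
\end{lemma}

\begin{proof}
The brackets of length $k\ge2$ are $\pr^\alpha(\pr_i\beta_j-\pr_j\beta_i)\pr_s$ with $|\alpha|=k-2$. By Cartan's formula, contracting $d\beta$ with $\sum x_j\pr_{x_j}$ multiplies the part of $\beta$ of degree $k$ by $k+1$. So $d\beta\neq0$, which gives the first claim.

Suppose that $b_{j\alpha}(p)=0$ for $|\alpha|<m-1$, and take $\Lambda=\rho^m$. A bracket of length $k\ge2$ of the $Y_j$ has the form $f\pr_s$. The same bracket of the $Y_j^a$ is $\rho^{k-m}(f\circ\delta_a)\pr_s$, and it converges as $\rho\to0$ by \eqref{e:Y}. So $f(0)=0$ if $k<m$. For $k=m$, all the values $f(0)$ vanish exactly when the limit form $\beta$ is zero.
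\end{proof}

Thus, for $m=r\le r(p)$, the triples $(p,\rho,\rho^r)$ form a smooth family in $\rho$. They form a smooth family in $(p,\rho)$ along any submanifold on which $r(p)\ge r$. For this family we write $U_\rho$ and $\delta_\rho$, put $Q=2n+r$, and denote the operators at $\rho=0$ by $D_0$ and $\Box_0$.

A Hermitian CR vector bundle changes only the matrix $A_a$. So the proofs of Theorems \ref{t:weak}, \ref{t:point} and \ref{t:trace} also apply to forms with values in such a bundle.

\section{The small time asymptotics on general CR manifolds}\label{s:weak}

\begin{lemma}\label{l:wave}
Fix $R>0$ and a smooth family, restricted to a compact set of parameters on which $D_a$ is defined in $B_{4R}$. There is $c>0$ such that, for $h\in\cP_c$ and $f\in C_c^\infty(B_R)$, the form $S_h(a)f=U_ah(\rho D)U_a^{-1}f$ extends smoothly to all values of the parameter. For every $\alpha$ and $k$ there is $k'$ with
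\[
\|\pr_a^\alpha S_h(a)f\|_k\le C\|\hat h\|_{L^1}\|f\|_{k'}.
\]
\end{lemma}

\begin{proof}
Take a real $\chi\in C_c^\infty(B_{3R})$ equal to $1$ on $B_{2R}$. Solve $\pr_\tau u=i\chi D_a\chi u$ with $u(0)=f$. This system is symmetric hyperbolic. So $u$ is smooth in $(\tau,a,x,s)$, and each of its derivatives is bounded by a Sobolev norm of $f$. For $|\tau|\le c$, with $c$ small, $u$ is supported in $B_{2R}$. By uniqueness, $u=U_ae^{i\tau\rho D}U_a^{-1}f$ when $\rho\Lambda\ne0$. Now integrate against $\hat h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
Fix $R$ with $\supp f\subset B_R$. Apply Lemma \ref{l:wave} to $(p,\rho,\rho^r)$ with $|\rho|\le\rho_0$, and decompose $e^{-\lambda^2}$ by \eqref{e:dyad}. Put $V_kf=2^{-kQ/2}f\circ\delta_{2^{-k}}$, so that $U_\rho=V_kU_{2^k\rho}$. Take an even $\varrho\in C_c^\infty(-\rho_0,\rho_0)$ with $0\le\varrho\le1$ and $\varrho=1$ near $0$, and put
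\[
\tilde S(\rho)f=\sum_k\varrho(2^k\rho)\,V_kS_{h_k}(2^k\rho)V_k^{-1}f .
\]
Each derivative of the $k$-th term on $B_R$ is at most a fixed power of $2^k$ times $\|\hat h_k\|_{L^1}$. So $\tilde S(\rho)f$ is smooth in $(\rho,x,s)$, and also in $p$ if $r=2$.

The difference $U_\rho e^{-\rho^2\Box}U_\rho^{-1}f-\tilde S(\rho)f$ equals
\[
U_\rho\int\chi_\rho(\tau)e^{-\tau^2/4}e^{i\tau\rho D}U_\rho^{-1}f\,d\tau,
\]
where $\chi_\rho$ is uniformly bounded and vanishes for $|\tau|\le c'/\rho$. By \eqref{e:energy}, this is $O(\rho^\infty)$ with all derivatives in $(p,x,s)$. Taylor's formula for $\tilde S$ now gives the expansion. Since $V_kD_0V_k^{-1}=2^kD_0$, we have $\tilde S(0)=\sum h_k(2^kD_0)=e^{-\Box_0}$.
\end{proof}

\section{The small time asymptotics at points of finite type}\label{s:point}

\subsection{Uniform estimates}

\begin{lemma}\label{l:W}
Condition $W(q)$ holds in the three cases listed before Theorem \ref{t:point}.
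\end{lemma}

\begin{proof}
Let $c=\pm\cL_p$ have $n_-$ negative and $n_0$ zero eigenvalues. If $q\notin[n_-,n_-+n_0]$, then $\sigma_q(c)$ exceeds the sum of the negative eigenvalues. So $Z_\pm(q)$ holds with a constant $\Upsilon$ close to the projection onto the negative eigenspace. Condition $Y(q)$ says that $q$ avoids this interval for both signs. If $n_0=0$, only one degree is excluded for each sign. This settles the first two cases.

In the third case we may assume $\cL\ge\kappa(\tr\cL)I\ge0$, with $0<\kappa<1$. Then $\Upsilon=\kappa I$ gives $Z_+(q)$ for $q\ge1$, and $\Upsilon=(1-\kappa)I$ gives $Z_-(q)$ for $q\le n-1$.
\end{proof}

Fix a point of type $m<\infty$. For $p$ in a small compact neighborhood $V$ of it, put
\[
\Lambda(p,\rho)=\sum_j\sum_{|\alpha|<m}|b_{j\alpha}(p)|\,|\rho|^{|\alpha|+1}.
\]
By Lemma \ref{l:type}, $C^{-1}|\rho|^m\le\Lambda(p,\rho)\le C\rho^2$.

A family of triples is \emph{admissible} if $p\in V$, $|\Lambda|\asymp\Lambda(p,\rho)$ and $0<|\rho|\le\rho_0$. Here $\rho_0$ is small in terms of the implied constants. In such a family $|\beta|\asymp1$ and $|\gamma|\le C$, so the operators $D_a$ are bounded in $C^\infty(B_4)$. By \eqref{e:Y}, Lemma \ref{l:type} and compactness, the fields $Y_j^a$ satisfy H\"ormander's condition of step $m$ uniformly.

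We need the estimates
\begin{equation}\label{e:sub}
\big\||\cT|^\delta v\big\|\le C\big(\|D_av\|+\|v\|+\|\cT_\mp v\|\big),\qquad v\in C_c^\infty(B_3),
\end{equation}
with $\delta>0$ and $C$ independent of $a$. We say that the family is \emph{regular in degree $q$} if, for each sign, \eqref{e:sub} holds either for forms of degree $q$ or for forms of both degrees $q\pm1$.

\begin{lemma}\label{l:sub}
If $W(q)$ holds at the chosen point, every admissible family is regular in degree $q$. Under {\rm(B)}, the family $(p,\rho,\rho^r)$ is regular in degree $q$.
\end{lemma}

\begin{proof}
Under (B), scaling the assumed estimate gives $\||\cT|^{1/r}v\|\le C(\|D_av\|+|\rho|\|v\|)$.

Now assume $W(q)$. After reflecting $s$ we may suppose $\Lambda>0$. We drop the index $a$ from the vector fields. Write $\equiv$ for equality modulo combinations of $Z_j$, $\ol Z_j$ and $1$ with uniformly bounded matrix coefficients. Then $[Z_k,\ol Z_j]\equiv c_{kj}\cT$. The Hermitian matrix $c$ is bounded in $C^\infty$. With a suitable sign convention, it is a positive multiple of $\cL\circ\Phi_p\circ\delta_a$.

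Suppose that $Z_\pm(q')$ holds. Its matrix $\Upsilon=(\upsilon_{jk})$, composed with $\Phi_p\circ\delta_a$, is bounded in $C^\infty$ and has eigenvalues in a compact subset of $(0,1)$. From $e_je_k^*+e_k^*e_j=\delta_{jk}$ we get
\begin{align*}
\Box_a&\equiv-\sum Z_j\ol Z_j+\sum c_{kj}e_je_k^*\,\cT\\
&\equiv-\sum(\delta_{jk}-\upsilon_{jk})Z_k\ol Z_j-\sum\upsilon_{jk}\ol Z_jZ_k+M\cT,
\end{align*}
where $M=\sum c_{kj}e_je_k^*-\tr(\Upsilon c)$. On $(0,q')$-forms, the eigenvalues of $\sum c_{kj}e_je_k^*$ are sums of $q'$ eigenvalues of $c$. Hence $\pm M\ge0$. Integration by parts gives, for some $\kappa>0$,
\[
\|D_av\|^2\ge\kappa\sum\big(\|Z_jv\|^2+\|\ol Z_jv\|^2\big)+\re(M\cT v\,|\,v)-C\|v\|^2.
\]
Apply the sharp G\r{a}rding inequality for systems to $\pm M(1+\cT^2)^{1/2}$, in the variable $s$ with $x$ fixed. Since $0\le(1+\cT^2)^{1/2}\mp\cT\le1+2\cT_\mp$, we obtain
\[
\re(M\cT v\,|\,v)\ge-C\|v\|^2-C\|v\|\,\|\cT_\mp v\|.
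\]
Finally, the H\"ormander--Kohn estimate \cite[Section 8.2]{CS} gives $\|v\|_\delta\le C(\sum\|Y_j^av\|+\|v\|)$. Its constant depends only on finitely many derivatives of the fields and on a lower bound in the bracket condition, so it is uniform in $a$. This proves \eqref{e:sub} in degree $q'$.
\end{proof}

\begin{lemma}\label{l:smooth}
Consider a family that is bounded in $C^\infty(B_4)$ and regular in degree $q$. For every $k$ there are $N$ and $C$ such that, for all smooth $(0,q)$-forms $v$ on $B_4$,
\[
\|\Box_av\|_{H^k(B_2)}\le C\sum_{i\le N}\|D_a^iv\|_{L^2(B_3)}.
\]
\end{lemma}

\begin{proof}
Let $\Psi^k_\pm$ be the scalar pseudodifferential operators of order $k$ whose kernels have compact support in $B_3\times B_3$ and whose essential support lies in $\{\pm\sigma>0\}$. Suppose that \eqref{e:sub} holds in degree $q'$ with $\cT_\mp$ on the right. We claim that for $A\in\Psi^0_\pm$ and every $k$,
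\begin{equation}\label{e:micro}
\|Av\|_k\le C\sum_{i\le N}\|\Box_a^iv\|_{L^2(B_3)}\quad\text{for $(0,q')$-forms $v$}.
\end{equation}
This is clear for $k=0$. Assume it for $k$. Take a symmetric $S\in\Psi^k_\pm$ that is elliptic on the essential support of $A$. Take $A_1\in\Psi^0_\pm$ microlocally equal to the identity near the essential support of $S$. Then
\[
\|D_aSv\|^2=\re(S\Box_av\,|\,Sv)-\tfrac12\big([S,[S,\Box_a]]v\,|\,v\big).
\]
The double commutator has order $2k$, because $S$ is scalar. Therefore
\[
\|D_aSv\|\le C\big(\|A_1\Box_av\|_k+\|A_1v\|_k+\|\Box_av\|+\|v\|\big).
\]
By the location of the essential support, $\|\cT_\mp Sv\|\le C\|v\|$ and $\|Av\|_{k+\delta}\le C(\||\cT|^\delta Sv\|+\|v\|)$. So \eqref{e:sub}, applied to $Sv$, gives \eqref{e:micro} for $k+\delta$. The claim follows by induction.

Write a cut-off function equal to $1$ on $B_2$ as $A_++A_-+A_0$. Here $A_\pm\in\Psi^0_\pm$, and $A_0$ has essential support in a cone $|\xi|\ge C|\sigma|$ on which $\Box_a$ is uniformly elliptic. Elliptic regularity bounds $A_0\Box_av$. If \eqref{e:micro} holds in degree $q$, it bounds $A_\pm\Box_av$. Otherwise write
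\[
A_\pm\Box_av=A_\pm P_a^*(P_av)+A_\pm P_a(P_a^*v),
\]
and apply \eqref{e:micro} to $P_av$ and $P_a^*v$, which have degrees $q\pm1$. Both $P_a$ and $P_a^*$ commute with $\Box_a$, so the lemma follows.
\end{proof}

Let $h$ be an even, real, rapidly decreasing Borel function. Let $F_h(a;y,y')$ be the kernel of $U_a\,\rho^2\Box\,h(\rho D)\,U_a^{-1}$ on $(0,q)$-forms. Thus
\begin{equation}\label{e:diag}
F_h(a;0,0)=|\rho^{2n}\Lambda|\,J_p(0)\,\big(\rho^2\Box\,h(\rho D)\big)(p,p).
\end{equation}

\begin{proposition}\label{p:F}
Consider a family as in Lemma \ref{l:smooth}.
\begin{enumerate}
\item[(i)] $F_h(a)$ is bounded in $C^\infty(B_1\times B_1)$. Each seminorm is at most $C\sup(1+|\lambda|)^N|h(\lambda)|$ for some $N$.
\item[(ii)] For $h=e^{-\lambda^2}$, we have $F_h(a;0,0)\ge C^{-1}I$.
\item[(iii)] Suppose that the family is the part $\{\rho\Lambda\ne0\}$ of a smooth family. Then, for $c$ small, $F_h$ extends smoothly in all variables, including the parameter, with bounds that are uniform for $h$ in bounded subsets of $\cP_c$.
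\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{l:smooth} to $v=U_ah(\rho D)u$; this is allowed because smooth forms are a core. It shows that $U_a\rho^2\Box h(\rho D)$ is bounded from $L^2(X)$ to every $H^k(B_2)$. So all $y$-derivatives of $F_h$ are locally bounded in $L^2$. By symmetry, so are all $y'$-derivatives. Hence $F_h$ is locally bounded in every Sobolev space.

(ii) Let $e$ be a constant unit form, and let $f\in C_c^\infty(B_1)$ equal $x_1^2e$ near $0$. Then $|\langle\Box_af(0)\,|\,e\rangle|\ge C^{-1}$. Put $u=U_a^{-1}f$ and $E=1_{[0,A]}(\rho^2\Box)$. By Lemma \ref{l:smooth},
\[
|(U_a\rho^2\Box(I-E)u)(0)|\le CA^{-1/2}\sum_{i\le N+1}\|D_a^if\|\le C'A^{-1/2}.
\]
For a large fixed $A$, the number $|\langle(U_a\rho^2\Box Eu)(0)\,|\,e\rangle|$ is therefore bounded below. By the Cauchy--Schwarz inequality and $E\le e^Ae^{-\rho^2\Box}$, its square is at most $e^A\langle F_h(a;0,0)e\,|\,e\rangle\|D_af\|^2$.

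(iii) Multiply $F_h$ by cut-off functions and take the Fourier transform. Let $\zeta$ be dual to $(y,y')$, and let $\tau$ be dual to the parameter. By (i) and the density of $\{\rho\Lambda\ne0\}$, the transform is $O((1+|\zeta|)^{-N})$ for every $N$. By Lemma \ref{l:wave}, it is $O((1+|\tau|)^{-k}(1+|\zeta|)^{k'})$ for every $k$, with $k'$ depending on $k$. The geometric mean of these two bounds shows that it decreases rapidly in $(\tau,\zeta)$.
\end{proof}

Taking a single triple in the proof of (i) shows that $\Box h(D)$ is smooth on $\Omega\times\Omega$ whenever all points of $\Omega$ satisfy the hypotheses of Theorem \ref{t:point}. For $h=e^{-t\lambda^2}$ and $h=\lambda^{-2}e^{-t\lambda^2}1_{\lambda^2>\mu}$, this is the smoothness of $G^{(q)}(t)$ and $K_\mu^{(q)}(t)$. Under $W(q)$, parts (i) and (ii) also give, uniformly in $p\in V$ and small $t$,
\begin{equation}\label{e:two}
\tr G^{(q)}(t)(p,p)\asymp t^{-n-1}\Lambda(p,\sqrt t)^{-1}.
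\end{equation}

\subsection{Pointwise expansions}

\begin{proof}[Proof of Theorem \ref{t:point}]
We use the smooth family $(p,\rho,\rho^r)$, which is regular by Lemma \ref{l:sub}. Let $F=F_h$ with $h=e^{-\lambda^2}$. With $h_k$ and $\varrho$ as in Section \ref{s:weak}, put
\[
\tilde F(\rho;y,y')=\sum_k\varrho(2^k\rho)\,2^{-k(Q+2)}F_{h_k}\big(2^k\rho;\delta_{2^{-k}}y,\delta_{2^{-k}}y'\big).
\]
By Proposition \ref{p:F}(iii) and \eqref{e:dyad}, $\tilde F$ is smooth in all variables. Under (A) this includes $p$, along a submanifold of constant type.

The difference $F-\tilde F$ is the rescaled kernel of
\[
\rho^2\sum_k(1-\varrho(2^k\rho))\,\Box\,h_k(2^k\rho D).
\]
Only terms with $2^k|\rho|\ge c'$ occur. For these, $|h_k(2^k\rho\lambda)|\le C_N2^{-kN}(1+|\lambda|)^{-N}$ for every $N$. By Proposition \ref{p:F}(i) for one fixed triple, the sum is $O(\rho^\infty)$ in $C^\infty$ near $(p,p)$. Hence
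\begin{equation}\label{e:FF}
F=\tilde F+O(\rho^\infty)\quad\text{in }C^\infty(B_1\times B_1).
\end{equation}

By \eqref{e:diag}, $\tilde F(\rho;0,0)$ is even in $\rho$. Its Taylor series gives \eqref{e:G}, and $g_0>0$ by Proposition \ref{p:F}(ii). The same argument with $h=\lambda^{2i}e^{-\lambda^2}$ expands the $t$-derivatives. Finally,
\[
K^{(q)}_\mu(t)=K^{(q)}_\mu(1)+\int_t^1G^{(q)}(t')\,dt'-\int_t^1\Box e^{-t'\Box}\Pi_\mu\,dt'.
\]
The kernel of the last term is smooth near $(p,p)$ up to $t=0$. So \eqref{e:K} follows by integrating \eqref{e:G}. We have $\ell=-g_{n+r/2}$ if $r$ is even, and $\ell=0$ otherwise. If the range is closed, then $\Pi_\mu=\Pi_0$ in degree $q$ for small $\mu$.
\end{proof}

The next result identifies $\ell$.

\begin{proposition}\label{p:log}
In Theorem \ref{t:point}, assume that $\Box_b^{(q)}$ has closed range. For every $(0,q)$-form $f\in C_c^\infty(B_1)$ there is a Laurent polynomial $L$ such that
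\[
\rho^{-Q}(U_\rho\Pi_0U_\rho^{-1}f)(0)=L(\rho)-2J_p(0)\log\rho\;\ell(p)\int f+o(1),\qquad\rho\to0^+.
\]
\end{proposition}

\begin{proof}
Write $\Pi_0=e^{-\rho^2\Box}-K_0(\rho_0^2)-\int_\rho^{\rho_0}2\lambda\,G(\lambda^2)\,d\lambda$. By Theorem \ref{t:weak}, the first term contributes a Laurent polynomial plus $o(1)$. The second contributes a constant plus $o(1)$. The third contributes
\[
-2\int_\rho^{\rho_0}\lambda^{-Q-1}\Psi(\lambda,\rho/\lambda)\,d\lambda,\qquad\Psi(\lambda,\nu)=\int F(\lambda;0,\delta_\nu y)f(y)\,dy.
\]
By \eqref{e:FF}, $\Psi=\sum_{j\le Q}\lambda^j\Psi_j(\nu)+O(\lambda^{Q+1})$, with $\Psi_j$ smooth on $[0,1]$ and $\Psi_Q(0)=-J_p(0)\ell(p)\int f$. The integral of the remainder converges as $\rho\to0$, by dominated convergence. The $j$-th term gives
\[
-2\rho^{j-Q}\int_{\rho/\rho_0}^1\nu^{Q-j-1}\Psi_j(\nu)\,d\nu.
\]
For $j<Q$ this is $c\rho^{j-Q}+c'+o(1)$. For $j=Q$ it is $2\Psi_Q(0)\log\rho+c'+o(1)$.
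\end{proof}

\section{The heat trace and the CR analytic torsion}\label{s:trace}

We use the principalization theorem of Hironaka, in the form \cite[Theorem 1.10]{BM}. Let $\mathcal I\neq0$ be a finitely generated real analytic ideal. Over a relatively compact open set there is a proper analytic map $\pi$, a finite composition of blow-ups, such that in suitable local coordinates $\pi^*\mathcal I$ is generated by a monomial and the Jacobian of $\pi$ is a unit times a monomial. Its combination with the Mellin transform goes back to Atiyah \cite{At}.

\begin{proof}[Proof of Theorem \ref{t:trace}]
If $\cL$ vanishes nowhere, integrate \eqref{e:K} with $r=2$ to get \eqref{e:tr}.

In the analytic case choose $X_j$ and $T$ real analytic, so that the $b_{j\alpha}$ are real analytic. By a partition of unity it suffices to treat
\[
\Theta_h(\rho)=\int\phi(p)\tr\big(\rho^2\Box\,h(\rho D)\big)(p,p)\,dv_X(p),\qquad\supp\phi\subset\operatorname{int}V.
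\]
Let $\mathcal I$ be the ideal generated by the functions $\rho^{|\alpha|+1}b_{j\alpha}(p)$, $|\alpha|<m$, of the variables $(p,\rho)$. Then $(\rho^m)\subset\mathcal I\subset(\rho^2)$. Principalize $\mathcal I$. Near a point above $\{\rho=0\}$ there are coordinates $y\in\R^{2n+2}$ in which $\pi^*\mathcal I=(y^{\mathbf b})$ and the Jacobian is a unit times $y^{\mathbf c}$. Now $\rho$ divides $y^{\mathbf b}$, and $y^{\mathbf b}$ divides $\rho^m$. After absorbing a unit into a coordinate, we therefore have $\rho=\pm y^{\mathbf a}$, where $\mathbf a\ne0$ and $\mathbf a_i=0$ implies $\mathbf b_i=0$.

The triples $(p(y),\rho(y),y^{\mathbf b})$ form a smooth family, since $\beta$ and $\gamma$ are analytic in $y$. They are admissible where $\rho\ne0$, since $y^{\mathbf b}$ generates $\pi^*\mathcal I$. As $\pi$ is proper, finitely many such charts cover $\pi^{-1}(\supp\phi\times[-\rho_0,\rho_0])$ for small $\rho_0$. So Proposition \ref{p:F}(iii) applies in all of them with one value of $c$.

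Let $h\in\cP_c$, and let $\varrho$ be as before. By \eqref{e:diag}, the Mellin transform $\int_0^\infty\varrho(\rho)\Theta_h(\rho)\rho^{z-1}d\rho$ is, for large $\re z$, a finite sum of integrals
\[
\int_{y_1,\dots,y_{2n+2}>0}y^{(z-1-2n)\mathbf a-\mathbf b+\mathbf c}\,E_h(y)\,dy,\qquad E_h\in C_c^\infty(\R^{2n+2}).
\]
The functions $E_h$ are bounded in $C_c^\infty$ when $h$ is bounded in $\cP_c$. Integrate by parts in the variables with $\mathbf a_i>0$. Each integral extends meromorphically, with poles of order at most $2n+2$ in a fixed set $\nu^{-1}\mathbb Z$, and it decreases rapidly in vertical strips. Mellin inversion gives, for every large $N$,
\[
\Big|\Theta_h(\rho)-\sum_{j_0\le j\le N\nu}\ \sum_{l\le2n+1}c_{jl}(h)\rho^{j/\nu}(\log\rho)^l\Big|\le C(h)\,\rho^{N+1/(2\nu)}
\]
for small $\rho$. Here $C(h)$ and $c_{jl}(h)$ are bounded on bounded subsets of $\cP_c$. The estimate extends to all $\rho>0$, because $\Theta_h(\rho)=O(\rho^2)$ for $\rho$ bounded below, by Proposition \ref{p:F}(i).

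By \eqref{e:dyad}, $\Tr[\phi\,\rho^2G^{(q)}(\rho^2)]=\sum_k4^{-k}\Theta_{h_k}(2^k\rho)$, and the expansions can be summed. Integrating in $t=\rho^2$, as in the proof of Theorem \ref{t:point}, gives \eqref{e:tr} after doubling $\nu$.

By \eqref{e:two}, $\Tr K_\mu^{(q)}(t)\ge C^{-1}t^{-n-1}$. So the leading term of \eqref{e:tr} is $ct^{-\gamma}|\log t|^l$ with $c>0$ and $\gamma\ge n+1$. Karamata's theorem gives the Weyl law. Since $\Tr K^{(q)}_\mu(t)$ decays exponentially as $t\to\infty$, the Mellin transform of \eqref{e:tr} gives the meromorphic continuation.
\end{proof}

\begin{definition}\label{d:tors}
Assume the hypotheses of Theorem \ref{t:trace} for all $q$. Put
\[
\theta_\mu(z)=-\sum_q(-1)^qq\Tr\big[(\Box_b^{(q)})^{-z}(I-\Pi_\mu)\big],
\]
and let $\theta_{\mu,1}$ be the coefficient of $z$ in its Laurent series at $0$. The \emph{analytic torsion above $\mu$} is $\exp(-\frac12\theta_{\mu,1})$. If $\Box_b$ has closed range, it is independent of small $\mu$, and we call it the \emph{analytic torsion} of $X$.
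\end{definition}

In the closed range case this agrees with the definition in \cite{HHS} whenever $\theta_\mu$ is holomorphic at $0$.

\section{Necessary conditions}\label{s:nec}

\subsection{Degenerate models}

\begin{proposition}\label{p:lower}
Suppose either that $2\le r<r(p)$, or that $r=2$, $\cL_p$ is degenerate and $Y(q)$ fails at $p$. If $G^{(q)}(t)$ has a continuous kernel near $(p,p)$ for each small $t$, then $t^{n+1+r/2}\tr G^{(q)}(t)(p,p)\to\infty$ as $t\to0^+$.
\end{proposition}

\begin{proof}
Suppose that this quantity is bounded along a sequence $t=\rho^2\to0$. Since $0\le tG(t)\le I$, the Cauchy--Schwarz inequality gives $|(U_\rho\,tG(t)U_\rho^{-1}f)(0)|\le C\|f\|$ along the sequence. By Theorem \ref{t:weak}, the operator $G_0=\Box_0e^{-\Box_0}$ then satisfies $|G_0f(0)|\le C\|f\|$ for $f\in C_c^\infty$.

Choose the frames so that $Z_j=\frac12(X_{2j-1}-iX_{2j})$ diagonalizes $\cL_p$. The model is then given by $Z_j=\pr_{z_j}+\frac i2\lambda_j\bar z_j\pr_s$, where all $\lambda_j$ vanish if $r<r(p)$. It is left-invariant on a nilpotent group. Hence $G_0\colon L^2\to L^\infty$ is bounded.

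By hypothesis some $\lambda_j$ vanishes, and there are a sign $\epsilon$ and a set $J$ with $|J|=q$ and
\[
\{j:\epsilon\lambda_j<0\}\subset J\subset\{j:\epsilon\lambda_j\le0\}.
\]
Let $z''$ be the variables with $\lambda_j=0$, and let $z'$ be the others. For $0\le\psi\in C_c^\infty(0,\infty)$, $\psi\neq0$, put
\[
g_A(z',s)=\int\psi(\epsilon\eta/A)\exp\Big(i\eta s-\tfrac12|\eta|\sum|\lambda_j||z_j|^2\Big)d\eta.
\]
On the component $d\bar z^J$, we have $\Box_0=-\sum_{j\notin J}Z_j\ol Z_j-\sum_{j\in J}\ol Z_jZ_j$. Therefore
\[
G_0\big(g_A\,\phi(z'')\,d\bar z^J\big)=g_A\,(\Delta''e^{-\Delta''}\phi)\,d\bar z^J,\qquad\Delta''=-\sum_{\lambda_j=0}\pr_{z_j}\pr_{\bar z_j}.
\]
But $g_A(z',s)=Ag_1(\sqrt Az',As)$, so $\|g_A\|_{L^\infty}/\|g_A\|\to\infty$ as $A\to\infty$. This is a contradiction.
\end{proof}

Corollary \ref{c:class} follows from Theorem \ref{t:point}, Lemma \ref{l:W} and Proposition \ref{p:lower}.

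\subsection{Change of sign in dimension three}

\begin{proposition}\label{p:sign}
Let $n=1$, and let $\Omega$ be an open set of points of finite type. Suppose that $\cL$ takes both signs in every neighborhood of some point of $\Omega$. Then $G^{(q)}(t)$ is not smooth on $\Omega\times\Omega$ for any $q$ and any $t>0$.
\end{proposition}

\begin{proof}
We construct approximate solutions of $\db u=0$ and $\db^*v=0$ that have a large flux across a surface. If $G^{(q)}(t)$ were smooth, the heat flow would correct them to much better solutions, whose flux has to be small.

\emph{Step 1: the model.} Regard $\cL$ as a function. Its order of vanishing along $HX$ at $p$ is $r(p)-2$. Let $S=\Omega\cap\ol{\{\cL>0\}}\cap\ol{\{\cL<0\}}$, and choose $p\in S$ with the least order $\nu$. Some horizontal derivative $g$ of $\cL$ of order $\nu-1$ has $dg|_{H_pX}\ne0$. By minimality, $S\subset\{g=0\}$ near $p$.

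The zero set of $\cL$ has no interior, so $S$ disconnects every small ball around $p$. A proper closed subset of the disc $\{g=0\}$ cannot do so. Hence $S=\{g=0\}$ near $p$. It follows that $\cL$ is $g^\nu$ times a non-vanishing function, and that $\nu$ is odd.

Put $r=r(p)=\nu+2$, and write $(x,y)$ for $(x_1,x_2)$. Choose $Z_1=\frac12(X_1-iX_2)$ with $X_2g(p)=0$. The Levi form of the model is then a non-zero multiple of $x^\nu$. Replace $s$ by $cs+\gamma(x,y)$, with a suitable $c\neq0$ and a real homogeneous polynomial $\gamma$ of degree $r$. This change commutes with $\delta_\rho$, and the model field becomes
\[
\ol Z^0=\tfrac12(\pr_x+i\pr_y-irx^{r-1}\pr_s).
\]
In the variables $z=x+iy$, $\bar z$ and $w=s+ix^r$, it is $\pr/\pr\bar z$. So it is surjective on polynomials.

Identify $(0,1)$-forms with functions, so that $\db=\ol Z+A$. Give $x,y,s$ the weights $1,1,r$. Solving weight by weight and using Borel's lemma, we find smooth functions $\mathbf z,\mathbf w,\mathbf e,\mathbf e'$ with the following properties. They equal $z,w,1,1$ up to terms of higher weight, and
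\[
\ol Z\mathbf z,\qquad\ol Z\mathbf w,\qquad(\ol Z+A)\mathbf e,\qquad(\ol Z+A)^t\mathbf e'
\]
vanish to infinite order at $0$. Let $\mathbf W$ be the complex vector field with $\mathbf W\mathbf z=\mathbf W\ol{\mathbf z}=0$ and $\mathbf W\mathbf w=1$. The rescaled objects
\[
z_\rho=\rho^{-1}\delta_\rho^*\mathbf z,\quad w_\rho=\rho^{-r}\delta_\rho^*\mathbf w,\quad e_\rho=\delta_\rho^*\mathbf e,\quad e'_\rho=\delta_\rho^*\mathbf e',\quad W_\rho=\rho^r\delta_\rho^*\mathbf W
\]
differ from $z,w,1,1,\pr_s$ by $O(\rho)$ in $C^\infty$.

\emph{Step 2: approximate solutions.} Put $\varphi_\pm=\pm(z+iw)+\kappa(z^2-w^2)$, so that
\[
\re\varphi_\pm=\pm(x-x^r)+\kappa(x^2+x^{2r}-y^2-s^2).
\]
Fix $\kappa>0$ with $\kappa(x^2+x^{2r})\le1/32$ for $|x|\le3$. Let $\chi_+=\chi_1(x)\chi_2(y,s)$. Here $\chi_1$ is supported in $[-\frac12,3]$ and equals $1$ on $[-\frac14,2]$, and $\chi_2\in C_c^\infty$ equals $1$ where $\kappa(y^2+s^2)\le2$. Let $\chi_-(x,y,s)=\chi_+(-x,y,s)$. Then $\re\varphi_\pm\le2$ on $\supp\chi_\pm$, and $\re\varphi_\pm\le-1/5$ on $\supp d\chi_\pm$.

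Put $\tau=20\log(1/\rho)$ and $N=60$, and define
\[
u=e_\rho W_\rho^N\big(\chi_+e^{\tau\varphi_+(z_\rho,w_\rho)}\big),\qquad\bar v=e'_\rho W_\rho^N\big(\chi_-e^{\tau\varphi_-(z_\rho,w_\rho)}\big).
\]
Through $U_\rho^{-1}$, regard $u$ as a function and $v$ as a $(0,1)$-form on $X$. Where $\chi_\pm$ is constant, the equations $\db u=0$ and $\db^*v=0$ hold up to $O(\rho^\infty)$. On $\supp d\chi_\pm$ the exponential is $O(\rho^4)$. Hence
\begin{equation}\label{e:uv}
\|Du\|+\|Dv\|=O(\rho^2),\quad\|u\|+\|v\|=O(\rho^{-41}),\quad\|u\|_{-N}+\|v\|_{-N}=O(\rho^{140}).
\end{equation}
The last bound holds because $u$ and $v$ are $\rho^{rN}$ times fixed differential operators of order $N$ applied to functions of norm $O(\rho^{-40})$, and $r\ge3$.

\emph{Step 3: the flux.} Let $\vartheta$ be smooth, with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta=1$ on $[1,\infty)$. Let $\chi=\vartheta(\tau x)\chi_0$, where $\chi_0\in C_c^\infty$ equals $1$ near $\supp\chi_\pm$. Put $\psi=\rho\,\ol Z\chi$, with $\chi$ regarded as a function on $X$; then $|\psi|\le C\tau$. On $\supp\chi_\pm$ we have $\psi=\tau\vartheta'(\tau x)(\frac12+O(\rho))$. For $|x|\le1/\tau$ we have $|u|+|v|\le C\tau^Ne^{-\kappa\tau(y^2+s^2)}$. So $\|\psi u\|+\|\psi v\|=O(\tau^{N+1})$.

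Substitute $(x,y,s)\mapsto(x/\tau,y/\sqrt\tau,s/\sqrt\tau)$, and use $\varphi_++\varphi_-=2\kappa(z^2-w^2)$ and $\pr_w\varphi_\pm(0)=\pm i$. Dominated convergence gives
\[
\tau^{1-2N}(\psi u\,|\,v)\longrightarrow\tfrac12\iint e^{-2\kappa(y^2+s^2)}\,dy\,ds>0.
\]
In particular $|(\psi u\,|\,v)|\to\infty$.

\emph{Step 4: the contradiction.} Suppose that $G^{(q)}(t)$ is smooth on $\Omega\times\Omega$. Then $\Box^2e^{-t\Box}$ is smooth there in both degrees, since it equals $\Box G^{(q)}(t)$ in degree $q$ and $DG^{(q)}(t)D$ in the other degree. Put $u_1=e^{-t\Box/2}u$ and $v_1=e^{-t\Box/2}v$. By \eqref{e:uv}, $\|\Box u_1\|^2=(\Box^2e^{-t\Box}u\,|\,u)=O(\rho^{280})$. Hence $\|Du_1\|^2\le\|\Box u_1\|\|u\|=O(\rho^{99})$, and likewise for $v_1$. Therefore
\[
(\psi u_1\,|\,v_1)=\rho(\chi u_1\,|\,\db^*v_1)-\rho(\chi\db u_1\,|\,v_1)\longrightarrow0.
\]
On the other hand, the spectral theorem gives $\|u-u_1\|\le\sqrt t\,\|Du\|=O(\rho^2)$, and likewise for $v$. So $(\psi u_1\,|\,v_1)-(\psi u\,|\,v)=O(\tau^{N+1}\rho^2)\to0$. This contradicts Step 3.
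\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Theorem \ref{t:point} and Lemma \ref{l:W} show that (a) implies (b), and (b) clearly implies (c). Assume (c). Proposition \ref{p:lower}, with $r$ arbitrarily large, excludes points of infinite type. Proposition \ref{p:sign} then excludes a change of sign.
\end{proof}

\section{Examples}\label{s:ex}

We prove the three parts of Theorem \ref{t:ex} in turn.

\subsection{The logarithmic term}
Let $X=\{|\zeta|=1\}\subset\C^{n+1}$ and $p=(1,0,\dots,0)$. Multiply the standard metric on $T^{1,0}X$ by $(1+n|\zeta_0|^2)^{1/n}$. This multiplies the volume form by $1+n|\zeta_0|^2$, and the range of $\db$ remains closed. The holomorphic monomials remain orthogonal, and only the powers of $\zeta_0$ are non-zero at $p$. So $\Pi_0(p,\zeta)=\sum_k\bar\zeta_0^{\,k}/\|\zeta_0^k\|^2$. The standard integral of $|\zeta_0|^{2k}$ is proportional to $k!/(k+n)!$, which gives
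\[
\frac1{\|\zeta_0^k\|^2}=c\,\frac{(k+1)(k+2)\cdots(k+n+1)}{(n+1)k+2n+1},\qquad c>0.
\]
The zero of the denominator is not an integer. So the right side is a polynomial in $k$ plus $\beta/k+O(k^{-2})$, with $\beta\ne0$. Hence
\[
\Pi_0(p,\zeta)=\sum_{j=1}^{n+1}c_j(1-\bar\zeta_0+0)^{-j}-\beta\log(1-\bar\zeta_0)+\text{a continuous function}.
\]
Now $(1-\bar\zeta_0)\circ\Phi_p\circ\delta_\rho=\rho^2\varphi_\rho$, where $\varphi_\rho$ is smooth in $(\rho,x,s)$, $\re\varphi_\rho\ge0$ and $\pr_s\varphi_0\ne0$. Integration by parts in $s$ shows that $(\varphi_\rho+0)^{-j}$ and $\log\varphi_\rho$ are smooth families of distributions. Comparison with Proposition \ref{p:log} gives $\ell(p)=\beta\neq0$. This proves (i).

\subsection{Herbort's hypersurface}
Let $P=|z_1|^6+|z_1z_2|^2+|z_2|^6$, and let
\[
X=\{\operatorname{Im}w=P(z)+\chi(|z|^2+|w|^2)\}\subset\C^3,\qquad p=0.
\]
Here $\chi$ is smooth, vanishes on $[0,1]$ and is strictly convex on $(1,\infty)$. Then $X$ is smooth, compact and pseudoconvex. At each point it is either strongly pseudoconvex or has the same Taylor series as $X_0=\{\operatorname{Im}w=P\}$. So it has finite type. Near $p$, and on all of $X_0$, declare $Z_j=\pr_{z_j}+iP_{z_j}\pr_s$ and $\pr_s$ orthonormal, where $s=\re w$.

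The Fourier transform in $s$ decomposes $\Box$ on $X_0$ into the $\ol\pr$-Laplacians $\Box_\eta$ of the measures $d\nu_\eta=e^{-2\eta P}dz$ on $\C^2$. We first show that
\begin{equation}\label{e:gap}
\Box_\eta^{(1)}\ge c|\eta|^{1/3}\qquad\text{for }|\eta|\ge1.
\end{equation}
Choose a real $\psi\in C_c^\infty(\C)$ with $\psi_{z\bar z}+|z|^4\ge c$. For $\eta\ge1$, the weight $2\eta P+\sum_j\psi(\eta^{1/6}z_j)$ has complex Hessian at least $c\eta^{1/3}$, and it differs from $2\eta P$ by a uniformly bounded function. H\"ormander's theorem \cite{Ho} then solves $\ol\pr u=f$ in $L^2(\nu_\eta)$, with $\|u\|\le C\eta^{-1/6}\|f\|$, for all closed $(0,1)$-forms and all $(0,2)$-forms $f$. This gives \eqref{e:gap} for $\eta\ge1$. The Hodge star exchanges $\eta$ and $-\eta$ in degree one, which gives the other case.

Thus \eqref{e:sub} holds near $p$ in degree one, with $\delta=1/6$. So Lemma \ref{l:smooth} and Proposition \ref{p:F}(i) apply to $X$ and $X_0$ at a fixed scale, with $q=0$. Write $e^{-t\lambda^2}$ as an element of $\cP_c$ plus a Schwartz function with seminorms $O(t^\infty)$. Finite propagation speed then shows that the values $G^{(0)}(t)(p,p)$ on $X$ and on $X_0$ differ by $O(t^\infty)$. By Plancherel's theorem, for some $c_0>0$,
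\[
K^{(0)}_\mu(t)(p,p)=c_0\int_\R\big(k(t,\eta)-k(1,\eta)\big)d\eta+O(1),\qquad k(t,\eta)=e^{-t\Box_\eta^{(0)}}(0,0).
\]
The integrand is non-negative for $t\le1$.

The range $|\eta|\le1$ contributes $O(t^{-2})$, by local elliptic estimates. For $\eta\le-1$, the operator $\Box^{(0)}_\eta$ is a magnetic Laplacian plus the potential $|\eta|\sum P_{z_j\bar z_j}\ge|\eta||z|^2$. The diamagnetic inequality and Mehler's formula give $k\le Ct^{-2}e^{-ct|\eta|^{1/2}}$. So this range contributes $O(t^{-4})$.

Now let $\eta\ge1$. The heat kernel with pole at $0$ is invariant under the torus action. On invariant functions, $\Box_\eta^{(0)}$ equals the weighted Laplacian $L=-\frac14(\Delta-2\eta\nabla P\cdot\nabla)$. The Bergman kernel at $0$ is $B(\eta)=1/\nu_\eta(\C^2)$. By \eqref{e:gap},
\begin{equation}\label{e:kB}
0\le k(t,\eta)-B(\eta)\le e^{-ct\eta^{1/3}}k(t/2,\eta).
\end{equation}

\emph{Upper bound.} Scaling $z$ by $\eta^{-1/4}$ gives $k(t,\eta)=\eta\,k_\epsilon(t\eta^{1/2})$. Here $\epsilon=\eta^{-1/2}$, and $k_\epsilon$ is the heat kernel at $(0,0)$ of the weighted Laplacian $L_\epsilon$ for $|z_1z_2|^2+\epsilon(|z_1|^6+|z_2|^6)$. Local elliptic estimates give $k_\epsilon(\tau)\le C(1+\tau^{-2})$.

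Moreover, $k_\epsilon(\tau)\to0$ as $\epsilon\to0$ and $\tau\to\infty$. Indeed, $k_\epsilon(\tau)$ is the supremum of $|u(0)|^2$ over $u=e^{-\tau L_\epsilon/2}f$ with $\|f\|=1$. For such $u$ we have $\|L_\epsilon^iu\|\le C_i\tau^{-i}$ and $\|\nabla u\|^2\le C/\tau$. So every sequence of them, with $\epsilon\to0$ and $\tau\to\infty$, has a subsequence converging locally in $C^\infty$ to a constant in $L^2(e^{-2|z_1z_2|^2}dz)$. This measure has infinite mass, so the constant is $0$.

Substitute $\eta=t^{-3}\sigma$ in \eqref{e:kB}. Dominated convergence gives $\int_1^\infty(k(t,\eta)-B(\eta))\,d\eta=o(t^{-6})$.

\emph{Lower bound.} We have $-L|z|^2=2-\eta\,z\cdot\nabla P\le2$. So the probability measure $e^{-tL/2}(0,z)\,d\nu_\eta$ has second moment at most $t$. By Chebyshev's inequality and the Cauchy--Schwarz inequality,
\[
k(t,\eta)=\int e^{-tL/2}(0,z)^2\,d\nu_\eta\ge\frac{(1-t/R^2)^2}{\nu_\eta(|z|\le R)}\qquad(R^2>t).
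\]
Fix $0<\delta<1$. Take $R^2=t|\log t|$ and $t^{\delta-3}\le\eta\le2t^{\delta-3}$. We use
\[
\int_{|z_1|,|z_2|\le R}e^{-2\eta|z_1z_2|^2}dz=\frac{\pi^2}{2\eta}\big(\log(\eta R^4)+O(1)\big)\qquad(\eta R^4\ge1).
\]
It gives $\nu_\eta(|z|\le R)\le\frac{\pi^2}{2\eta}(1-\delta+o(1))|\log t|$. Integrating only over $|z_j|^2\le\eta^{-1/3}/\log\eta$, it also gives $\nu_\eta(\C^2)\ge\frac{\pi^2}{2\eta}(1-\frac\delta3+o(1))|\log t|$. Therefore $k(t,\eta)-B(\eta)\ge c_\delta\,\eta/|\log t|$ in this range of $\eta$.

By \eqref{e:kB}, $k(1,\eta)-B(\eta)$ decreases rapidly in $\eta$. Hence $K_\mu^{(0)}(t)(p,p)\ge c_\delta\,t^{2\delta-6}/|\log t|$. Since $\delta$ is arbitrary, this proves (ii).

\subsection{A flat Levi form}
Let $X$ be the unit circle bundle of a Hermitian holomorphic line bundle over a flat torus, with curvature $\lambda\,dx_1\wedge dx_2$. Choose $\lambda$ positive outside $0$ and equal to $x_1^2+e^{-1/x_2^2}$ near $0$. Take for $X_j$ the horizontal lifts of $\pr_{x_j}$, and for $T$ the generator of the circle action. Then $b=\sum b_jdx_j$ is independent of $s$, and $db=\pm\lambda(p+x)\,dx_1\wedge dx_2$.

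By the proof of Lemma \ref{l:type}, $db$ determines $b$ degree by degree. Since $|\nabla\lambda|^2\le C\lambda$, we get near the fibre over $0$
\[
\Lambda(p,\rho)\asymp\rho^2\sum_{|\alpha|\le2}|\pr^\alpha\lambda(p)|\rho^{|\alpha|}\asymp\rho^2(\lambda(p)+\rho^2).
\]
Furthermore,
\[
\int\frac{dx_1\,dx_2}{\lambda+\rho^2}\asymp\int_{-c}^c\big(\rho^2+e^{-1/x_2^2}\big)^{-1/2}dx_2\asymp\rho^{-1}|\log\rho|^{-1/2}.
\]
By \eqref{e:two}, $\Tr G^{(0)}(t)\asymp t^{-7/2}|\log t|^{-1/2}$. Integration in $t$ proves (iii).

\end{document}
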